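# MINIMAX ESTIMATION OF COMPOSITE FUNCTIONS UNDER SUP-NORM LOSS

Claude

*Autonomous unpublished manuscript*

The minimax rate for estimating a composition of two Hölder functions under sup-norm loss is determined for all values of the two smoothness parameters. The inner function may be vector valued, and finite sums of compositions are allowed. The lower bound of Juditsky, Lepski and Tsybakov is always sharp in dimension two. In higher dimensions it need not be, because critical points of the inner function create a further regime. The optimal rate is attained adaptively by a nonlinear procedure which treats the parameter space as a finite union of convex sets.

**1. Introduction.** Suppose that we observe

$$dY(x)=g(x)\,dx+n^{-1/2}\,dW(x),\qquad x\in[-2,2]^d, \tag{1}$$

where $W$ is a standard Brownian sheet. We wish to recover $g$ in the sup-norm $\|\cdot\|_\infty$ of $[-1,1]^d$.

Let $H_d(s,L)$ consist of the functions on $\mathbb R^d$ whose partial derivatives of order at most $\ell=\lceil s\rceil-1$ are bounded by $L$, and whose derivatives of order $\ell$ are Hölder with exponent $s-\ell$ and constant $L$. Fix $1\le m<d$ and set

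$$\mathcal C_k(\gamma,\beta)=\Big\{\sum_{l=1}^k f_l\circ G_l:\ f_l\in H_m(\gamma,L),\ G_l\in H_d(\beta,L)^m\Big\}.$$

Rates will be written as $\delta_n(\kappa)=(\log n/n)^{1/(2+\kappa)}$. An ordinary Hölder ball of smoothness $s$ has $\kappa=d/s$.

Under $L_2$ loss such classes are well understood. See Horowitz and Mammen (2007), Baraud and Birgé (2014) and, for neural networks, Schmidt-Hieber (2020). Up to logarithms the $L_2$ exponent is $\max\{d/(\beta(\gamma\wedge1)),\,m/\gamma\}$. A sufficiently smooth inner function therefore reduces the dimension from $d$ to $m$.

The sup-norm problem was introduced by Juditsky, Lepski and Tsybakov (2009) for $m=k=1$. For every $(\gamma,\beta)$ they proved a lower bound with exponent

$$\max\Big\{\frac d\beta,\ \frac1\gamma\Big(\frac1{\beta\wedge1}+\frac{d-1}\beta\Big)\Big\}, \tag{2}$$

and they attained this exponent for known $\gamma,\beta\le2$. They also noted that kernel estimators suffice when $\beta\le\max(\gamma,1)$. To our knowledge the case $\beta>\max(\gamma,2)$ has remained open. This is the case in which (2) suggests the largest gains, since (2) tends to the one-dimensional value $1/\gamma$ as $\beta\to\infty$.

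We show that for all $\gamma,\beta>0$, all $m<d$ and all fixed $k$, the minimax rate is $\delta_n(\kappa)$ with

$$\kappa=\kappa(\gamma,\beta)=\max\Big\{\frac d\beta,\ \frac1\gamma\Big(\frac m{\beta\wedge1}+\frac{d-m}\beta\Big),\ \frac{d+m-1}{2\gamma}\Big\}. \tag{3}$$

The upper and lower bounds agree up to constants, and one estimator attains them over any compact range of $(\gamma,\beta)$. For $m=1$ it follows that (2) is the true exponent except when

$$d\ge3\quad\text{and}\quad\beta>\max\{2\gamma,\ 2(d-1)/(d-2)\}, \tag{4}$$

where it is too small. Under sup-norm loss, no amount of smoothness of the inner function reduces the effective dimension below $(d+m-1)/2$.

Our approach comes from Cai and Low (2004). They showed that a linear functional can be estimated over a union of $N$ convex sets by constructing a linear estimator for each *pair* of sets. The error is then governed by the moduli of continuity between the sets, at a cost of $\sqrt{\log N}$. Here the functional is a point value, and the convex sets are obtained by fixing the Taylor polynomial of the inner function. After discretization there are polynomially many sets, so the cost has the same order as the cost of uniformity in $x$.

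The main work is to construct the pairwise estimators. When $\beta\le2$ the level sets of the inner function can be treated as flat, and Juditsky, Lepski and Tsybakov (2009) compare kernels which commute. For larger $\beta$ one must average along curved level sets, and such averages do not commute. Section 2 overcomes this with an identity in the group algebra of a nilpotent group. The adaptive procedure is given in Section 3. Section 4 shows that linear procedures are suboptimal, and Section 5 gives the examples which establish the lower bound.

**2. Bias and variance over several local parameter spaces.** Fix an integer $b\ge2$, and let all smoothness parameters lie in $[1/b,b]$. The constants $c$ and $C$, and those implied by $\lesssim$, depend only on $d,m,k,b,L$ and the power of the loss. Write $q=d-m$ and $\beta_*=\beta(\gamma\wedge1)$. Balls are denoted by $B(z,h)$, with $B(h)=B(0,h)$.

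A *type* is a triple $\theta=(\gamma,\beta,P)$, where $P:\mathbb R^d\to\mathbb R^m$ is a polynomial of degree less than $\beta$. Let $\mathcal G(\theta)$ be the set of compositions $f\circ G$ with $f\in H_m(\gamma,L)$ and $G\in H_d(\beta,L)^m$ such that $P$ is the Taylor polynomial of $G$ at $0$. We consider only types for which this set is nonempty, so the coefficients of $P$ are bounded.

THEOREM 1. *Let $\theta_j=(\gamma_j,\beta_j,P_j)$, $1\le j\le 2k$, be types, and let $\kappa\ge\max_j\kappa(\gamma_j,\beta_j)$. For every $0<\delta\le c$ there is a function $\psi$ supported in $B(1)$ such that*

$$\|\psi\|_2\le C\delta^{-\kappa/2}\qquad\text{and}\qquad\max_j\sup_{g\in\mathcal G(\theta_j)}\Big|\int\psi g-g(0)\Big|\le C\delta. \tag{5}$$

REMARK. Let $\mathcal F$ and $\mathcal F'$ be the convex hulls of $\sum_{j\le k}\mathcal G(\theta_j)$ and $\sum_{j>k}\mathcal G(\theta_j)$. Taking $\delta=\varepsilon^{2/(2+\kappa)}$ in (5) bounds the ordered modulus of Cai and Low (2004): for small $\varepsilon$,

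$$\omega(\varepsilon,\mathcal F,\mathcal F')=\sup\{g'(0)-g(0):\|g'-g\|_2\le\varepsilon,\ g\in\mathcal F,\ g'\in\mathcal F'\}\lesssim\varepsilon^{2/(2+\kappa)}.$$

The bound is uniform in the polynomials. Their level sets may be singular or tangent to one another.

2.1. *Local approximation.* A finite signed measure $\nu$ acts on functions by $(\nu u)(z)=\int u(z+y)\,\nu(dy)$. Products of measures are convolutions, $I$ is the unit mass at $0$, and $\|\nu\|$ is the total variation. Measures are identified with their densities when these exist.

In each dimension $l\le d$ fix a smooth kernel on the unit ball with integral one and vanishing moments of orders $1,\dots,b^2$. For a linear map $T:\mathbb R^l\to\mathbb R^d$, let $K[T]$ be the image of this kernel under $T$. Put

$$K_t=K[t\,\mathrm{Id}],\qquad D_t=K_{t/2}-K_t.$$

Thus $D_t$ annihilates polynomials of degree at most $b^2$.

LEMMA 1. *Let $g=f\circ G\in\mathcal G(\gamma,\beta,P)$, $g_0=f\circ P$ and $J=DP(0)$. Let $0<t\le\tau\le h\le1$. For every $z$,*

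$$|D_tg(z)|\lesssim t^\gamma+t^{\beta_*}. \tag{6}$$

*If $|z|\lesssim h$ and $\|T\|\le\tau$, then*

$$|D_t(g-g_0)(z)|\lesssim t^{(\gamma-1)_+}h^{\beta_*}+t^{\beta_*}, \tag{7}$$

$$|(I-K[T])g_0(z)|\lesssim(\|JT\|+\tau h)^\gamma,\qquad |D_tg_0(z)|\lesssim(t\|J\|+th)^\gamma. \tag{8}$$

PROOF. Let $G_z$ be the Taylor polynomial of $G$ at $z$. On $B(z,t)$, replacing $G$ by $G_z$ changes $g$ by $O(t^{\beta_*})$. Expanding $f$ at $G(z)$ then gives a polynomial of degree at most $b^2$, plus $O(t^\gamma)$. This proves (6).

For $\gamma\le1$, (7) follows from $|G-P|\lesssim h^\beta$. For $\gamma>1$, replace $G$ by $G_z$ and write

$$f(G_z)-f(P)=\int_0^1Df\big(P+s(G_z-P)\big)\,(G_z-P)\,ds.$$

On $B(z,t)$ the first factor is a polynomial plus $O(t^{\gamma-1})$, and the second is a polynomial of size $O(h^\beta)$. The product of the two polynomials is annihilated by $D_t$, which gives (7).

Finally, $P(z+Ty)-P(z)=JTy+O(\tau h)$ for $|y|\le1$. Expanding $f$ at $P(z)$ gives the first bound in (8). The second follows from the first with $\tau=t$. □

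2.2. *Averaging along several families of level sets.* Suppose a closed path moves alternately along level sets of $P_1$ and $P_2$. The alternating sum over its vertices vanishes for every function of $P_1$ and for every function of $P_2$. The value at one vertex can therefore be read from the others. Such paths are classical in approximation theory [see Diliberto and Straus (1951)].

We need a version with differences of high order, in which the paths close only approximately. Nilpotent groups are a standard model for noncommuting vector fields [see Rothschild and Stein (1976)], and the next lemma adapts the usual Noetherian argument for the existence of common multiples.

Let $F_j$ be the free group on $x_1,\dots,x_j$. For a word $w$, let $\deg_iw$ be the sum of the exponents of $x_i$, and call $\sum_i\deg_iw$ the degree of $w$. An element of the group algebra $\mathbb RF_j$ is *normalized* if it equals $1$ plus a linear combination of words of negative degree. Products of normalized elements are normalized. For $M\ge1$, let $\Gamma_j$ be the quotient of $F_j$ by the $(M+1)$st term of its lower central series.

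LEMMA 2. *For all $M,N\ge1$ there are $A_j,B_j\in\mathbb RF_j$, $j\ge1$, such that $A_j$ is normalized and the two elements*

$$A_jA_{j-1}\cdots A_1\qquad\text{and}\qquad B_j(x_j-1)^N$$

*have the same image in $\mathbb R\Gamma_j$.*

PROOF. Argue by induction. Let $x=x_j$, and let $W$ be the image of $A_{j-1}\cdots A_1$ in $\mathbb R\Gamma_j$, with $W=1$ if $j=1$.

The elements of degree zero form a subgroup of the finitely generated nilpotent group $\Gamma_j$, so they form a polycyclic group. The group algebra of a polycyclic group over a field is left Noetherian [Hall (1954); Passman (1977), Chapter 10]. Call this algebra $R$. Then $\mathbb R\Gamma_j=\bigoplus_{i\in\mathbb Z}Rx^i$.

The left $R$-module $\mathbb R\Gamma_j/\mathbb R\Gamma_j(x-1)^N$ is generated by $1,x,\dots,x^{N-1}$, and hence is Noetherian. The submodules generated by $W,xW,\dots,x^sW$ therefore stabilize as $s$ grows. For some $s$ and some $r_i\in R$ we obtain

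$$\Big(x^s-\sum_{0\le i<s}r_ix^i\Big)W\in\mathbb R\Gamma_j(x-1)^N.$$

Multiply on the left by $x^{-s}$ and lift term by term to $\mathbb RF_j$. Lifting preserves degrees, so the resulting $A_j$ is normalized. □

For a type $\theta_j$ write $J_j=DP_j(0)$, and let $a_j$ be the smallest of the $m$ singular values of $J_j$. The following lemma spreads a kernel of radius $\tau$ over a distance $h$ in $q$ directions while nearly preserving its action.

LEMMA 3. *For each $p_0\ge1$ there is a constant $S_0$ with the following property. Let $\theta_j$, $j\in\mathcal R$, be at most $2k$ types. Let $0<t\le\tau\le h\le1$ and put $S_j=a_j/h$. Suppose that for all $j\in\mathcal R$ there is a $\mu_j$ with*

$$\tau h\le\mu_j\le a_j\tau,\qquad S_j\ge S_0,\qquad h/\tau\le S_j^{p_0},\qquad t\|J_j\|\le\mu_jS_j^{p_0}. \tag{9}$$

*Then there is a signed measure $\Lambda$ on $B(Ch)$ with*

$$\|\Lambda\|\lesssim1,\qquad\sup_z|\Lambda|(B(z,\tau))\lesssim(\tau/h)^q, \tag{10}$$

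*such that*

$$\big|(I-\Lambda)\nu D_t(f\circ P_j)(0)\big|\lesssim\mu_j^{\gamma_j}(\tau h/\mu_j)^{\gamma_j\wedge1} \tag{11}$$

*for all $j\in\mathcal R$, all $f\in H_m(\gamma_j,L)$ and all $\nu$ on $B(2k\tau)$ with $\|\nu\|\lesssim1$. The constants may depend on $p_0$.*

PROOF. Take $N\ge p_0b+1$ and $M\ge p_0b+p_0+2$, and fix the elements given by Lemma 2 for $j\le2k$. Only finitely many words will occur. Let $\Theta\ge1+|\deg_iw|$ for all these words and all $i$. The constant $S_0$ is chosen last.

Let $J_j^+$ be the pseudoinverse of $J_j$. Then $J_jJ_j^+=\mathrm{Id}$ and $\|J_j^+\|=1/a_j$. The measure $\chi_j=K[\tau hJ_j^+]$ is supported in $B(\tau)$. For $\mathcal S\subset\mathcal R$ put

$$\Pi_{\mathcal S}=\prod_{j\in\mathcal S}\chi_j\prod_{j\in\mathcal R\setminus\mathcal S}(I-\chi_j),$$

so that $\sum_{\mathcal S}\Pi_{\mathcal S}=I$. We shall construct measures $\Lambda_{\mathcal S}$ on $B(Ch)$ satisfying (10), with $\Lambda_\varnothing=0$, and set $\Lambda=\sum_{\mathcal S}\Lambda_{\mathcal S}\Pi_{\mathcal S}$. Then $\Lambda$ satisfies (10), and

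$$I-\Lambda=\sum_{\mathcal S}(I-\Lambda_{\mathcal S})\Pi_{\mathcal S}.$$

By (8), a term with $j\notin\mathcal S$ contributes $O((\tau h)^{\gamma_j})$ to (11). Also $1/S_j\le\tau h/\mu_j$. It is therefore enough to arrange that, for $j\in\mathcal S$,

$$|(I-\Lambda_{\mathcal S})u(0)|\lesssim(\tau h)^{\gamma_j}+\mu_j^{\gamma_j}/S_j,\qquad\text{where }u=\Pi_{\mathcal S}\nu D_t(f\circ P_j). \tag{12}$$

Relabel $\mathcal S$ as $\{1,\dots,l\}$ with $a_1\ge\dots\ge a_l$.

*Step 1: the measure.* Let $U_i$ be a linear isometry from $\mathbb R^q$ onto $\ker J_i$. For $v\in\mathbb R^q$ define

$$\zeta_i(x)=-\big(DP_i(x)J_i^+\big)^{-1}DP_i(x)U_i,\qquad X_i^v(x)=\Theta^i\big(U_i+J_i^+\zeta_i(x)\big)v.$$

Since $\|DP_i(x)-J_i\|\lesssim|x|$, these functions are holomorphic on a complex ball $|x|\le ca_i$. On this ball $\|\zeta_i(x)\|\lesssim|x|$ and $|X_i^v(x)|\lesssim|v|$. Moreover $DP_i\,X_i^v=0$, so the flow of $X_i^v$ preserves $P_i$.

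For a word $w$, define the map $\Phi_w^v$ by reading $w$ from left to right and following $X_i^v$ for time $\pm1$ at each letter $x_i^{\pm1}$. Put $w\cdot u=u\circ\Phi_w^v$ and extend linearly. Then $(ww')\cdot u=w\cdot(w'\cdot u)$. If $|v|\le h$ and $S_0$ is large, all the paths used below are well defined and remain in $B(Ch)$. Integration along a path gives

$$\Phi_w^v(z)=z+\sum_i(\deg_iw)\Theta^iU_iv+\sum_iJ_i^+e_i^w, \tag{13}$$

where $e_i^w$ is the signed integral of $\Theta^i\zeta_iv$ over the steps of type $i$.

Write $A_l\cdots A_1=1-\sum_wc_ww$, where every $w$ has negative degree. With $v$ uniform on the ball of radius $h$ in $\mathbb R^q$, set

$$\Lambda_{\mathcal S}=\sum_wc_w\,\mathrm{Law}\big(\Phi_w^v(0)\big).$$

For each of these words some $\deg_iw$ is nonzero. By the choice of $\Theta$, the first sum in (13) then has norm at least $|v|$. For $z=0$ the second sum is holomorphic in $v$ on $|v|\le ca_l$, and is $O(|v|^2/a_l)$. Its derivative on $|v|\le h$ is thus $O(1/S_l)$. Consequently

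$$|\Phi_w^v(0)-\Phi_w^{v'}(0)|\ge|v-v'|/2,\qquad |v|,|v'|\le h,$$

which proves (10) for $\Lambda_{\mathcal S}$.

Now $(I-\Lambda_{\mathcal S})u(0)$ is the average over $v$ of $((A_l\cdots A_1)\cdot u)(0)$. This is a bounded linear combination of values of $(A_j\cdots A_1)\cdot u$ in $B(Ch)$. By Lemma 2 it is a bounded linear combination of terms of the two forms

$$u(\Phi_w^v(z))-u(\Phi_{w'}^v(z))\qquad\text{and}\qquad((x_j-1)^N\cdot u)(z). \tag{14}$$

Here $|z|\lesssim h$, and $w,w'\in F_j$ have the same image in $\Gamma_j$. We bound the two forms in turn, dropping the subscript $j$ from $P,J,a,S,\mu,\gamma$.

*Step 2: paths which nearly close.* The words $w$ and $w'$ involve only indices $i\le j$, for which $a_i\ge a$. Replace $v$ by $sv$, where $s$ is complex. For $|s|\le cS$ the integrals $e_i^w$ and $e_i^{w'}$ are holomorphic in $s$ and are $O(a^2)$.

Regard $e_1,\dots,e_j$ as additional coordinates carried by the flows. As a power series in $s$, each extended flow is $\mathrm{id}+O(s)$. The commutator of maps $\mathrm{id}+O(s^i)$ and $\mathrm{id}+O(s)$ is $\mathrm{id}+O(s^{i+1})$. The extended maps of $w$ and $w'$ therefore agree modulo $s^{M+1}$. At $s=1$ the Schwarz lemma gives

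$$|e_i^w-e_i^{w'}|\lesssim a^2S^{-M-1}.$$

Since $\deg_iw=\deg_iw'$, the two end points differ by $\sum_{i\le j}J_i^+(e_i^w-e_i^{w'})$.

Translating $\chi_i$ by $J_i^+e$ changes it by $O(|e|/(\tau h))$ in total variation, and $\chi_1\cdots\chi_j$ is a factor of $\Pi_{\mathcal S}$. By (8) and (9), $|D_t(f\circ P)|\lesssim(\mu S^{p_0})^\gamma$ on $B(Ch)$. Since $a^2/(\tau h)=S^2h/\tau\le S^{2+p_0}$, the first term in (14) is bounded by

$$CS^{2+p_0-M-1}(\mu S^{p_0})^\gamma\lesssim\mu^\gamma/S.$$

*Step 3: differences along a level set.* Let $z(s)$ be the trajectory of $X_j^v$ starting at $z$. It is holomorphic and $O(a)$ for $|s|\le cS$, and it is $O(h)$ for $0\le s\le N$. The vector $y_0=P(z(s))-P(0)$ does not depend on $s$. The polynomial

$$Z(y,z)=P(z+y)-P(z)-P(y)+P(0)$$

satisfies $|Z(y,z)|\lesssim|y||z|$ on bounded complex sets. For $0\le s\le N$, Taylor's formula gives

$$u(z(s))=\sum_{|\alpha|<\gamma}u_\alpha(s)+O((\tau h)^\gamma),$$

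where

$$u_\alpha(s)=\frac1{\alpha!}\int\partial^\alpha f\big(y_0+P(y)\big)\,Z(y,z(s))^\alpha\,(\Pi_{\mathcal S}\nu D_t)(dy).$$

Each $u_\alpha$ is holomorphic for $|s|\le cS$.

On a ball of radius $t$ centered in $B(C\tau)$, the polynomial $P$ varies by $O(t\|J\|)$, because $\tau\le a\le\|J\|$. On this ball $\partial^\alpha f(y_0+P(y))$ is a polynomial in $y$ plus $O((t\|J\|)^{\gamma-|\alpha|})$. The product of that polynomial with $Z^\alpha$ is annihilated by $D_t$. Since $\tau a=\tau hS\le\mu S$, it follows that

$$|u_\alpha(s)|\lesssim(t\|J\|)^{\gamma-|\alpha|}(\tau a)^{|\alpha|}\lesssim(\mu S^{p_0})^\gamma,\qquad|s|\le cS.$$

By Cauchy's estimate, the $N$th difference of $u_\alpha$ at $s=0,1,\dots,N$ is $O(\mu^\gamma S^{p_0\gamma-N})=O(\mu^\gamma/S)$. The second term in (14) is therefore $O((\tau h)^\gamma+\mu^\gamma/S)$, and (12) follows. □

2.3. *Choice of scales.* In the setting of Theorem 1 put

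$$V=\delta^\kappa,\qquad r=V^{1/d},\qquad\lambda_j=\delta^{1/\gamma_j}.$$

For each type, with the subscript omitted, (3) gives

$$r^{\beta_*}\le\delta,\qquad V\le\lambda^{m+q/\beta},\qquad V\le\lambda^{(d+m-1)/2},\qquad r^2\le\lambda. \tag{15}$$

Let $\mathcal T$ be the set of $t=2^{-i}r$, $i\ge0$, with $t\ge\min_j\lambda_j$. This set may be empty. Put $\eta=1/(12bd^2)$. For $t\in\mathcal T$ define

$$\xi_j=\log(t/\lambda_j),\qquad\varphi=\max\{t/r,\ \max_je^{-|\xi_j|}\}^\eta,\qquad\mu_j=\varphi\lambda_j.$$

The weight $\varphi$ is at most one. Each fixed positive power of it has a bounded sum over $\mathcal T$.

Define $\sigma$ by $t^{m-1}\sigma^{q+1}=V/\varphi$. Then $r\le\sigma\le(\min_j\lambda_j)^{1/4}$, by (15) applied to the type with the smallest $\lambda_j$. For $\tau=2^it\le\sigma$, $i\ge0$, put

$$\rho=\log(\tau/t),\qquad\rho'=\log(\sigma/\tau),\qquad\rho_*=\rho\wedge\rho',$$

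and define $h$ by

$$t^{m-1}\tau h^q=(V/\varphi)\,e^{\eta\rho_*}. \tag{16}$$

Then $\log(h/\sigma)=(\rho'+\eta\rho_*)/q$, and so $1\le h/\tau\le e^{3\rho'}$.

Call type $j$ *active* at $(t,\tau)$ if $\xi_j>-\eta\rho_*$. Define $H_j$ by

$$(t\vee\lambda_j)^{(\gamma_j-1)_+}H_j^{\beta_j(\gamma_j\wedge1)}=\delta.$$

Note that $H_j\le\lambda_j^{1/\beta_j}$. This relation between width and length also defines the windows of Juditsky, Lepski and Tsybakov (2009).

LEMMA 4. *Suppose that type $j$ is active at $(t,\tau)$, and that $\tau=t$ if $m=1$. Then, for a constant $0<c_1\le1$,*

$$h\le H_je^{-c_1(|\xi_j|+\rho)}, \tag{17}$$

$$\tau h\le\mu_je^{-c_1\rho'-c_1(m-1)|\xi_j|}. \tag{18}$$

PROOF. Drop the subscript, and write $\xi_-=\max(-\xi,0)$. Activity gives $\xi_-\le\eta\rho_*$. We first show that

$$\log\frac V{t^mH^q}\le-\frac{|\xi|}2+(m+1)\xi_-. \tag{19}$$

If $\xi\le0$, then $H=\lambda^{1/\beta}$, and the left side is at most $m|\xi|$ by (15).

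If $\xi>0$, regard the left side as a function of $t\in[\lambda,r]$. It is affine in $\xi$, is nonpositive at $\xi=0$, and has slope $-m+q(\gamma-1)_+/\beta$. If this slope is at most $-1/2$, then (19) holds. Otherwise $q(\gamma-1)/\beta>1/2$, and at $t=r$ the bounds (15) give

$$V/(r^mH^q)=(r/H)^q\le r^{q(\gamma-1)/\beta}\le r^{1/2}\le(\lambda/r)^{1/2}.$$

Interpolation between the two end points proves (19).

Since $\log(1/\varphi)\le\eta|\xi|$, it follows from (16) and (19) that

$$q\log(h/H)\le-(1/2-\eta)|\xi|-\rho+(m+2)\eta\rho\le-(|\xi|+\rho)/4.$$

This is (17).

For (18), let $\Delta=\log(\lambda^{(d+m-1)/2}/V)$, which is nonnegative by (15). The definitions of $\sigma$ and $h$ give

$$\log\frac{\tau h}\mu\le-\Big(1-\frac1q-\eta\Big)\rho'-\frac2{q+1}\big(\Delta+(m-1)\xi\big)+2\log\frac1\varphi.$$

If $m\ge2$, use $-\xi\le-|\xi|+2\eta\rho'$ and $\log(1/\varphi)\le\eta|\xi|$. If $m=1$, then $\tau=t$ and $\log(1/\varphi)\le\eta\log(r/t)\le\eta\rho'$. In both cases

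$$\log\frac{\tau h}\mu\le-\Big(1-\frac1q-3m\eta\Big)\rho'-\frac{2\Delta}d-\frac{(m-1)|\xi|}d.$$

This proves (18) when $q\ge2$. When $q=1$, the second bound in (15) gives $\log(1/\lambda)\le b\Delta$. Hence $\rho'\le\log(1/t)\le b\Delta+\eta\rho'$, and so $2\Delta/d\ge\rho'/(bd)$. Since $3m\eta\le1/(4bd)$, (18) follows in this case too. □

PROOF OF THEOREM 1. We start from the expansion

$$g(0)=K_rg(0)+\sum_{t=2^{-i}r,\ i\ge0}D_tg(0).$$

By (6) and (15), the terms with $t\notin\mathcal T$ sum to $O(\delta)$. For $t\in\mathcal T$ we replace $D_t$ by a function $\psi_t$, and set $\psi=K_r+\sum_{t\in\mathcal T}\psi_t$.

Let $S_0$ be given by Lemma 3 with $p_0=3/c_1$, enlarged to exceed the uniform bound on $\|J_j\|$. Choose a constant $\rho_0>0$ with $e^{c_1\rho_0}\ge S_0$. If $\log(\sigma/t)<\rho_0$, take $\psi_t=D_t$. This introduces no bias, and $\|\psi_t\|_2^2\lesssim t^{-d}\lesssim\varphi/V$. For each remaining $t$, let $\tau^*$ be the largest $\tau=2^it$ for which $\rho'\ge\rho_0$.

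*Decomposition of $D_t$.* Call type $j$ *flat* at $\tau$ if $a_j\tau\le\mu_j$. The singular value decomposition gives a linear isometry $T_j:\mathbb R^{q+1}\to\mathbb R^d$ with $\|J_jT_j\|\le a_j$. Put

$$Q_\tau=\prod_{j\text{ flat at }\tau}(I-K[\tau T_j]).$$

If $m\ge2$, define

$$\nu_t=Q_t,\qquad\nu_\tau=Q_\tau-Q_{\tau/2}\quad(t<\tau\le\tau^*),\qquad\nu_*=I-Q_{\tau^*}.$$

If $m=1$, use only the scale $\tau=t$, with $\nu_t=I$ and $\nu_*=0$. In both cases $I=\nu_*+\sum_\tau\nu_\tau$, and

$$\sup|\nu_\tau D_t|\lesssim t^{1-m}\tau^{-q-1},\qquad\sup|\nu_*D_t|\lesssim\varphi/V. \tag{20}$$

For $\tau=t$ the first bound is immediate. For $\tau>t$, expand the products in $\nu_\tau$. The identity terms cancel, and every remaining term contains a factor $K[\tau T_j]$ or $K[\tau T_j/2]$. Such a factor has variation $O((t/\tau)^{q+1})$ on every ball of radius $t$, while $\sup|D_t|\lesssim t^{-d}$. This proves the first bound. The second follows in the same way because $\tau^*\asymp\sigma$.

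*Construction of $\psi_t$.* For each $\tau$, let $\mathcal R$ be the set of types which are active and not flat. If $\mathcal R$ is empty, put $\Lambda_\tau=0$. Otherwise we check (9), with $h$ given by (16).

For $j\in\mathcal R$, (18) gives $\tau h\le\mu_j<a_j\tau$ and

$$S_j\ge\mu_j/(\tau h)\ge e^{c_1\rho'+c_1(m-1)|\xi_j|}\ge S_0.$$

In particular $h/\tau\le e^{3\rho'}\le S_j^{p_0}$. If $m=1$, then $t\|J_j\|=\tau a_j\le\mu_jS_j$. If $m\ge2$, then $t/\mu_j\le e^{2|\xi_j|}\le S_j^{2/c_1}$ and $\|J_j\|\le S_j$. Thus (9) holds. Let $\Lambda_\tau$ be the measure of Lemma 3, and define

$$\psi_t=\nu_*D_t+\sum_\tau\Lambda_\tau\nu_\tau D_t.$$

By (17) and the bound on $\sigma$, the support of $\psi$ lies in $B(1)$ when $\delta$ is small.

*Variance.* Each $\Lambda_\tau\nu_\tau D_t$ has bounded $L_1$ norm. By (10), (16) and (20), its supremum is at most

$$Ct^{1-m}\tau^{-q-1}(\tau/h)^q=C(\varphi/V)e^{-\eta\rho_*}.$$

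Since $\sum_\tau e^{-\eta\rho_*/2}\lesssim1$, we obtain $\|\psi_t\|_2\lesssim(\varphi/V)^{1/2}$. Summing over $t$ and adding $K_r$ gives $\|\psi\|_2\lesssim V^{-1/2}$.

*Bias.* Fix $g\in\mathcal G(\theta_j)$ and drop the subscript. It remains to sum

$$E_{t,\tau}=|(I-\Lambda_\tau)\nu_\tau D_tg(0)|$$

over all pairs $(t,\tau)$ used above. There are three cases.

CASE 1. The type is not active. Then $t^\gamma=\delta e^{-\gamma|\xi|}$ and $|\xi|\ge\eta\rho_*$. By (6),

$$E_{t,\tau}\lesssim\delta e^{-c(|\xi|+\rho_*)}+t^{\beta_*}.$$

CASE 2. The type is active and not flat. By (7) and (17), replacing $g$ by $g_0=f\circ P$ changes $E_{t,\tau}$ by at most

$$C\delta e^{-c(|\xi|+\rho)}+Ct^{\beta_*}. \tag{21}$$

By (11) and (18), the contribution of $g_0$ is $O(\mu^\gamma e^{-c\rho'})$.

CASE 3. The type is active and flat. The bound (21) applies again. If $m\ge2$, each product in $\nu_\tau$ contains $I-K[\tau T_j]$ or $I-K[\tau T_j/2]$, since flatness at $\tau$ implies flatness at $\tau/2$. The first bound in (8) then applies. If $m=1$, the second bound in (8) applies, with $\|J\|=a$ and $\tau=t$. In either case the contribution of $g_0$ is at most

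$$C(a\tau+\tau h)^\gamma\lesssim(a\tau)^\gamma+\mu^\gamma e^{-c\rho'}.$$

The terms $\delta e^{-c(|\xi|+\rho_*)}$ and $\delta e^{-c(|\xi|+\rho)}$ are geometric in both indices and sum to $O(\delta)$. For fixed $t$, the terms $\mu^\gamma e^{-c\rho'}$, and the terms $(a\tau)^\gamma$ with $a\tau\le\mu$, sum to $O(\mu^\gamma)=O(\delta\varphi^\gamma)$. Their sum over $t$ is therefore $O(\delta)$.

Finally, $(\sigma/t)^{q+1}=(r/t)^d/\varphi\le(r/t)^{d+1}$. There are thus $O(1+\log(r/t))$ values of $\tau$ for each $t$, and the terms $t^{\beta_*}$ sum to $O(r^{\beta_*})=O(\delta)$. This proves (5). □

**3. Adaptive estimator over the composite classes.** We now cover the parameter space, up to a negligible error, by polynomially many convex sets.

Take a grid in $[1/b,b]$ which starts at $1/b$ and has spacing $1/\log n$. Let $\mathcal I$ consist of the tuples $i=(\gamma,\beta,P_1,\dots,P_k)$ in which $\gamma$ and $\beta$ lie on this grid, each $(\gamma,\beta,P_l)$ is a type, and all coefficients of the $P_l$ are multiples of $n^{-2b}$. In defining types here we replace $L$ by a sufficiently large constant. Put

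$$\mathcal F_i=\text{convex hull of }\sum_{l=1}^k\mathcal G(\gamma,\beta,P_l),\qquad\kappa_i=\kappa(\gamma,\beta).$$

The cardinality of $\mathcal I$ is at most $n^C$.

Let $g\in\mathcal C_k(\gamma,\beta)$ and $x\in[-1,1]^d$. Round $\gamma$ and $\beta$ down to the grid. This increases the Hölder radii by at most a constant factor. Next round the Taylor coefficients of each $G_l$ at $x$, by adding to $G_l$ a polynomial times a fixed cutoff function. This changes $g$ by $O(n^{-2})$. Hence there is an index $i^*=i^*(x)$ such that

$$\inf_{g'\in\mathcal F_{i^*}}\sup_y|g(x+y)-g'(y)|\lesssim n^{-2},\qquad\delta_n(\kappa_{i^*})\lesssim\delta_n(\kappa(\gamma,\beta)). \tag{22}$$

The second bound holds because the function (3) is Lipschitz on $[1/b,b]^2$.

Let $\mathcal K=\{\kappa_i:i\in\mathcal I\}$ and $\mathcal I_\kappa=\{i:\kappa_i\le\kappa\}$. For $\kappa\in\mathcal K$ and $i,i'\in\mathcal I_\kappa$, apply Theorem 1 to the $2k$ types in $i$ and $i'$, with $\delta=\delta_n(\kappa)$. Call the resulting kernel $\psi^\kappa_{i,i'}$, chosen symmetrically in $i$ and $i'$. For $x$ on a grid of mesh $n^{-b^2}$ in $[-1,1]^d$ define

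$$\hat T^\kappa_{i,i'}(x)=\int\psi^\kappa_{i,i'}(y-x)\,dY(y),\qquad\hat T^\kappa(x)=\min_{i\in\mathcal I_\kappa}\max_{i'\in\mathcal I_\kappa}\hat T^\kappa_{i,i'}(x). \tag{23}$$

This is a variant of the pairwise rule of Cai and Low (2004), close to the form used by Juditsky and Nemirovski (2020).

The values of $\kappa$ are combined by the method of Lepski (1990). For a large constant $C_1$, form the closed intervals

$$\hat T^\kappa(x)\pm C_1\delta_n(\kappa),\qquad\kappa\in\mathcal K. \tag{24}$$

Let $\hat\kappa$ be the smallest element of $\mathcal K$ for which the intervals with $\kappa\ge\hat\kappa$ have a common point. Let $\hat g(x)$ be the midpoint of their intersection, truncated to $[-kL,kL]$. Off the grid, use the value at a nearest grid point.

THEOREM 2. *Let $p\ge1$ and let $C_1$ be sufficiently large. For all large $n$ and all $(\gamma,\beta)\in[1/b,b]^2$,*

$$\sup_{g\in\mathcal C_k(\gamma,\beta)}E\|\hat g-g\|_\infty^p\le C\,\delta_n(\kappa(\gamma,\beta))^p. \tag{25}$$

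REMARK. The estimator depends on $d,m,k,b,L$ and $p$, but not on $(\gamma,\beta)$. It uses polynomially many linear statistics. The degree of that polynomial and the constants are large, and no claim of practicality is made.

PROOF OF THEOREM 2. By (5), each $\hat T^\kappa_{i,i'}(x)$ is normal with standard deviation at most

$$Cn^{-1/2}\delta_n(\kappa)^{-\kappa/2}=C\delta_n(\kappa)/\sqrt{\log n}.$$

There are at most $n^C$ such statistics. With probability at least $1-n^{-p}$, every one of them is therefore within $C\delta_n(\kappa)$ of its mean. We work on this event.

Fix a grid point $x$, take $i^*$ as in (22), and let $\kappa\ge\kappa_{i^*}$. By linearity, the bias bound in (5) extends to $\mathcal F_{i^*}$ with an extra factor $k$. Since $\|\psi^\kappa_{i,i'}\|_1\lesssim\sqrt n$, the approximation in (22) adds only $O(n^{-3/2})$. For $C_1$ large enough,

$$|\hat T^\kappa_{i^*,i}(x)-g(x)|\le C_1\delta_n(\kappa)\qquad\text{for all }i\in\mathcal I_\kappa.$$

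The definition (23) gives

$$\min_i\hat T^\kappa_{i,i^*}(x)\le\hat T^\kappa(x)\le\max_{i'}\hat T^\kappa_{i^*,i'}(x).$$

Thus every interval (24) with $\kappa\ge\kappa_{i^*}$ contains $g(x)$. It follows that $\hat\kappa\le\kappa_{i^*}$, and hence that

$$|\hat g(x)-g(x)|\le2C_1\delta_n(\kappa_{i^*})\lesssim\delta_n(\kappa(\gamma,\beta)).$$

The function $g$ is Hölder with exponent $b^{-2}$, so passing from the grid to the cube adds $O(1/n)$. The exceptional event contributes at most $(2kL)^pn^{-p}$ to the risk. □

**4. Linear procedures.** As Cai and Low (2004) observed, the maximum risk of an affine estimator is unchanged when the parameter space is replaced by its convex hull. For the composite classes, the convex hull contains bumps which are localized in all $d$ directions.

THEOREM 3. *Every affine estimator $\hat T$ satisfies*

$$\sup_{g\in\mathcal C_1(\gamma,\beta)}E(\hat T-g(0))^2\ge cn^{-2/(2+d/\gamma)}.$$

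PROOF. Let $\lambda=n^{-1/(2\gamma+d)}$ and let $\epsilon$ be a small constant. For $|v|\le1$, the function $\epsilon\lambda^\gamma\cos(v\cdot x/\lambda)$ agrees on $[-2,2]^d$ with a member of $\mathcal C_1(\gamma,\beta)$ whose inner function is linear there.

Let $\bar g$ be the average of these functions over $v$ uniform on the unit ball. Then $\bar g(0)=\epsilon\lambda^\gamma$, and Plancherel's identity gives $\|\bar g\|_2^2\lesssim\lambda^{2\gamma+d}=1/n$. The risk of an affine estimator is convex in $g$, so its risk at $\bar g$ is at most its maximum risk over the class. The class also contains $0$. The two-point bound for $0$ and $\bar g$ gives the result. □

If $\beta>\max(\gamma,1)$, all three terms in (3) are smaller than $d/\gamma$. Throughout this region, affine procedures lose a power of $n$.

**5. Examples and the lower bound.** Each term in (3) corresponds to a way in which a composite function can be changed on a small set. Together they show that Theorem 2 is sharp.

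THEOREM 4. *For $p\ge1$, all large $n$ and all $(\gamma,\beta)\in[1/b,b]^2$,*

$$\inf_{\tilde g}\sup_{g\in\mathcal C_1(\gamma,\beta)}E\|\tilde g-g\|_\infty^p\ge c\,\delta_n(\kappa(\gamma,\beta))^p.$$

REMARK. Since $\mathcal C_1\subset\mathcal C_k$ and $b$ is arbitrary, Theorems 2 and 4 give the minimax rate for every $k$ and all $\gamma,\beta>0$.

We first describe the families used in the proof. Let $0\le\Psi\le1$ be a smooth function supported in the open unit ball, with $\Psi(0)=1$, in the dimension required. For small $\delta>0$ put

$$\lambda=\delta^{1/\gamma},\qquad H=\lambda^{1/\beta},\qquad f_*(y)=\epsilon\delta\,\Psi\big(y/(c_0\lambda)\big).$$

The inner functions below are specified on $[-2,2]^d$ and smoothly cut off outside it. Choose $c_0$ so that they belong to $H_d(\beta,L)^m$. Then $f_*\in H_m(\gamma,L)$ for every sufficiently small constant $\epsilon$. Let $\mathbf e$ be the first coordinate vector of $\mathbb R^m$.

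5.1. *A bump in the inner function.* Take an outer function equal to $\epsilon y_1$ near the origin, and let

$$G_s(x)=c_0\delta\,\Psi\big((x-s)/\delta^{1/\beta}\big)\mathbf e.$$

The composition has height $\epsilon c_0\delta$ at $s$, and its support has volume $O(\delta^{d/\beta})$.

Alternatively, take the outer function $f_*$ and $G_s(x)=c_0\lambda\Psi((x-s)/H)\mathbf e$. The composition vanishes at $s$. It equals $\epsilon\delta$ outside $B(s,H)$, a set of volume $O(\delta^{d/(\beta\gamma)})$.

5.2. *A displaced level set.* Write $x=(x',x'')\in\mathbb R^m\times\mathbb R^q$. For $s\in[-1,1]^q$ let

$$G_s(x)=c_0\big\{x'+\lambda\Psi((x''-s)/H)\mathbf e\big\}.$$

The function $f_*\circ G_s$ differs from $\epsilon\delta\Psi(x'/\lambda)$ only where $|x'|\le2\lambda$ and $|x''-s|\le H$. This set has volume $O(\delta^{(m+q/\beta)/\gamma})$, and at $(0,s)$ the difference has size $\epsilon\delta$.

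For $m=1$, the families so far recover the lower bound (2) of Juditsky, Lepski and Tsybakov (2009).

5.3. *A critical point.* A level set of a smooth function can also shrink to a point. For $s\in[-1,1]^d$ let

$$G_s(x)=c_0\Big(x_1-s_1,\ \dots,\ x_{m-1}-s_{m-1},\ \sum_{i=m}^d(x_i-s_i)^2\Big).$$

Then $f_*\circ G_s$ equals $\epsilon\delta$ at $s$. Its support has width $O(\lambda)$ in $m-1$ directions and $O(\sqrt\lambda)$ in the other $d-m+1$. The volume of the support is thus $O(\delta^{(d+m-1)/(2\gamma)})$, whatever the value of $\beta$.

This family is responsible for the region (4). For example, take $m=1$, $d=10$, $\gamma=1$ and $\beta=9$. The lower bound given by (2) is $(\log n/n)^{1/4}$, whereas the minimax rate is $(\log n/n)^{1/7}$.

PROOF OF THEOREM 4. In each of the four families, a fixed function is changed by an amount of order $\epsilon\delta$ on a set of volume $O(\delta^{\kappa'})$. The four values of $\kappa'$ are

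$$\frac d\beta,\qquad\frac d{\beta\gamma},\qquad\frac{m+q/\beta}\gamma,\qquad\frac{d+m-1}{2\gamma}.$$

Their maximum is $\kappa=\kappa(\gamma,\beta)$. Choose a family which attains the maximum, and take $\delta=\delta_n(\kappa)$.

The sets on which the changes occur have polynomially small width in the directions in which $s$ varies. We can therefore choose $N\ge n^c$ values of $s$ for which these sets are disjoint, where $c$ does not depend on $\epsilon$. For $s\ne s'$ the corresponding functions satisfy

$$\|g_s-g_{s'}\|_\infty\ge c\epsilon\delta,\qquad\frac n2\int_{[-2,2]^d}(g_s-g_{s'})^2\le C\epsilon^2n\delta^{2+\kappa}=C\epsilon^2\log n.$$

The left side of the second bound is the Kullback–Leibler divergence between the two laws in model (1). For small $\epsilon$ it is at most $(\log N)/10$. By Fano's inequality, any rule for identifying $s$ then has average error probability at least $1-1/10-\log2/\log N$, which exceeds $1/2$ for large $n$. Hence, for every estimator, there is an $s$ under which the loss is at least $c\epsilon\delta/2$ with probability at least $1/2$. □
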